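\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\centerline{\large\bf Finite abelian groups acting on terminal singularities}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, in every dimension $n\geq 2$, the finite abelian
$p$-groups that act faithfully on a germ of a terminal singularity. The
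group with invariant factors $d_1\geq d_2\geq\dots$ occurs if and only if
$\sum_{i\geq 3}(1-1/d_i)\leq n-2$. In dimension four we prove the same
criterion for all finite abelian groups, which gives their complete list.
The answer was previously known in dimension at most three, where terminal
singularities are classified. The proof combines adjunction on an
equivariant blow up with a non-vanishing theorem for varieties that carry
the largest possible abelian groups.
\end{abstract}

\section*{Introduction}

\subsection{Symmetries of terminal singularities}

All varieties are defined over $\C$. We say that a finite group $G$
\emph{acts on the germ} $x\in X$ if it acts faithfully on the normal
affine variety $X$ and fixes the closed point $x$.

The equivariant minimal model program produces varieties with terminal
singularities. To study a group acting on such a variety, one needs to
know which groups can be stabilizers of points. At a smooth point of
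dimension $n$, the abelian ones are the groups with at most $n$
generators. At a singular point more generators may be needed: the group
$(\Z/2)^4$ acts on the three-dimensional node. This leads to the following
problem.

\medskip
\emph{Which finite abelian groups act on an $n$-dimensional terminal germ?}
\medskip

For $n=3$ the problem was studied by Prokhorov [13] for elementary abelian
groups and solved in general by Loginov [10, Theorem 7.3]. Both use the
Mori--Reid list of equations of terminal singularities. No such list is
available for $n\geq 4$. In this paper we solve the problem for $p$-groups
in all dimensions, and for all abelian groups in dimension four.

\subsection{Complexity and discrepancies}

Write a finite abelian group in the form
$$
G\cong \Z/d_1\times\dots\times\Z/d_r,\qquad d_{i+1}\mid d_i,\quad d_r>1.
$$
The number $r=\rk G$ is the rank of $G$. We put $d_i(G)=d_i$, and $d_i=1$
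for $i>r$.

\begin{definition}
For $j\geq 0$ the \emph{$j$-th complexity} of $G$ is the number
$$
c_j(G)=\sum_{i>j}\Bigl(1-\frac1{d_i}\Bigr).
$$
\end{definition}

The number $c(G)=c_0(G)$ is the complexity in the sense of Loginov [11].
Thus $c_j(G)$ is the complexity of the group that remains when the $j$
largest cyclic factors are removed.

\begin{remark}\label{r1}
The subgroup of $G$ killed by $d_{j+1}$ has the same $j$-th complexity as
$G$, and its first $j+1$ invariant factors are all equal to $d_{j+1}$.
\end{remark}

We use the terminology of [7]. For a prime divisor $F$ over $X$, the
symbols $A_X(F)$ and $A_{X,\Delta}(F)$ denote its log discrepancy (the
discrepancy plus one) with respect to $X$ and to a pair $(X,\Delta)$. So
$X$ is terminal if $A_X(F)>1$ for every exceptional $F$. A divisor is
\emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective
$\Q$-divisor. Ample $\Q$-divisors are understood to be $\Q$-Cartier. The
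word \emph{invariant} always refers to a divisor itself, not to its class.

\subsection{The classification in arbitrary dimension}

\begin{theorem}\label{t1}
Let $n\geq 2$ and let $G$ be a finite abelian $p$-group.

{\rm (i)} The group $G$ acts on an $n$-dimensional terminal germ if and
only if
$$
c_2(G)\leq n-2.
$$

{\rm (ii)} The group $G$ acts on an $n$-dimensional log terminal germ if
and only if $c_1(G)\leq n-1$. In that case it also acts on a canonical
one.

More generally, {\rm (i)} holds for every finite abelian group such that
$d_3$ is a power of a prime, and {\rm (ii)} for every finite abelian group
such that $d_2$ is a power of a prime.
\end{theorem}

\begin{corollary}\label{c1}
Let $n\geq 2$.

{\rm (i)} The largest rank of an abelian $p$-group acting on an
$n$-dimensional terminal germ is
$$
n+\Bigl\lfloor\frac{n-2}{p-1}\Bigr\rfloor .
$$
The largest rank of an arbitrary finite abelian group acting on such a
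germ is $2n-2$.

{\rm (ii)} For a prime power $q$, the group $(\Z/q)^{n+1}$ acts on an
$n$-dimensional terminal germ if and only if $q\leq n-1$.

{\rm (iii)} If $x\in X$ is an $n$-dimensional terminal germ, then every
finite $p$-subgroup $P\subset\Cl\OO_{X,x}$ satisfies $c_2(P)\leq n-2$.
\end{corollary}

\subsection{Four-dimensional singularities}

In dimension four no restriction on the order of the group is needed.

\begin{theorem}\label{t2}
A finite abelian group $G$ acts on a four-dimensional terminal germ if and
only if $c_2(G)\leq 2$. Explicitly, either $\rk G\leq 4$, or $G$ is
isomorphic to one of the groups
$$
\begin{array}{ll}
\Z/2a\times\Z/2b\times\Z/2c\times(\Z/2)^2,\quad &
\Z/4a\times\Z/4b\times(\Z/4)^2\times\Z/2,\\[3pt]
\Z/3a\times\Z/3b\times(\Z/3)^3, &
\Z/2a\times\Z/2b\times(\Z/2)^4,
\end{array}
$$
where $a,b,c$ are positive integers.
\end{theorem}

The two theorems suggest a general relation between symmetries and
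discrepancies.

\begin{conjecture}
Let a finite abelian group $G$ act on an $n$-dimensional log terminal germ
$x\in X$, and let $j\geq 1$ be an integer. If $A_X(F)>j-1$ for every prime
divisor $F$ with centre $x$, then $c_j(G)\leq n-j$.
\end{conjecture}

For the trivial group this is Shokurov's bound on minimal log
discrepancies, recently proved by Landi [9]. For $j\leq n$ the inequality
could not be improved, by Proposition \ref{p4} below.

\subsection{The plan of the proof}

We first replace the germ by a projective variety of dimension one less,
in a way that keeps a trace of terminality.

\begin{proposition}\label{p1}
Let a finite abelian group $G$ act on a log terminal germ $x\in X$ of
dimension $n\geq 2$. Then there exist a normal projective rationally
connected variety $S$ of dimension $n-1$, a faithful action on $S$ of a
quotient $\Gamma$ of $G$ with
$$
c(\Gamma)\geq c_1(G),
$$
and an invariant ample $\Q$-divisor $\Lambda$ on $S$ with the following
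property: if $X$ is terminal, then $K_S+\lceil\Lambda\rceil$ is not
$\Q$-effective.
\end{proposition}

If the inequality of Theorem \ref{t1} (i) fails, we obtain in this way a
group with $c(\Gamma)\geq\dim S$. The main point is that for so large a
group the adjoint divisor has to be effective.

\begin{proposition}\label{p2}
Let an abelian $p$-group $\Gamma$ act faithfully on a normal projective
rationally connected variety $S$ of dimension $m\geq1$. Assume that
$c(\Gamma)\geq m$. Then $c(\Gamma)=m$, and
$$
|K_S+\lceil\Lambda\rceil|\neq\emptyset
$$
for every invariant ample $\Q$-divisor $\Lambda$ on $S$.
\end{proposition}

For Theorem \ref{t2} we use Loginov's classification [11] of abelian
groups acting on rationally connected threefolds. It leaves two actions
that Proposition \ref{p2} does not cover, the diagonal actions on the
hypersurfaces
\begin{equation}\label{e1}
\begin{array}{l}
\{x_0^6+x_1^6+x_2^6+x_3^6+x_4^2=0\}\subset\PP(1,1,1,1,3),\\[3pt]
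\{x_0^6+x_1^6+x_2^6+x_3^3+x_4^3=0\}\subset\PP(1,1,1,2,2).
\end{array}
\end{equation}
If $m_j$ is the exponent of $x_j$, the group is
$\Gamma=\prod_{j=1}^4\Z/m_j$, and its $j$-th factor multiplies $x_j$ by
roots of unity.

\begin{proposition}\label{p3}
Let $S$ be a normal projective $\Gamma$-variety that is equivariantly
birational to one of the hypersurfaces {\rm (\ref{e1})}. Then
$K_S+\lceil\Lambda\rceil$ is $\Q$-effective for every invariant ample
$\Q$-divisor $\Lambda$ on $S$.
\end{proposition}

The existence statements in both theorems come from one construction.

\begin{proposition}\label{p4}
Let $n\geq 2$ and $1\leq j\leq n$. Every finite abelian group $G$ with
$c_j(G)\leq n-j$ acts on an $n$-dimensional complete intersection germ
$x\in X$, smooth outside $x$, such that $A_X(F)\geq j$ for every prime
divisor $F$ with centre $x$.
\end{proposition}

Section 1 contains the proof of Proposition \ref{p2} and the deduction of
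Theorem \ref{t1} and Corollary \ref{c1}. Section 2 treats varieties given
by diagonal equations: there we prove Propositions \ref{p3} and \ref{p4}
and deduce Theorem \ref{t2}. Proposition \ref{p1} is proved in Section 3.

\subsection{Remarks}

(i) For $n\geq 5$ we do not settle the case when $d_3$ has two different
prime divisors. For such groups the inequality $c_2(G)\leq n-2$ is still
sufficient, but we do not prove that it is necessary.

(ii) The proof of Theorem \ref{t1} uses no classification results. The
proof of Theorem \ref{t2} depends on [11]; the statement we need is
recalled in Sec.~2.3.

(iii) Terminality is used for a single divisor with centre $x$. Hence
Theorem \ref{t1} (i) and Theorem \ref{t2} remain true for log terminal
germs whose minimal log discrepancy at $x$ is greater than one.

\subsection{Earlier work}

For $n=3$ the condition $c_2(G)\leq 1$ means that $\rk G\leq 3$ or
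$G\cong\Z/2a\times\Z/2b\times(\Z/2)^2$. This is the list in
[10, Theorem 7.3]. It is one of the tools in the classification of finite
abelian groups acting on rationally connected threefolds [10, 11], which
extends the work of Blanc [1] on surfaces.

In higher dimensions only bounds were known, and they apply to much larger
classes of singularities. Braun, Filipazzi, Moraga and Svaldi [2] proved a
Jordan type theorem for klt singularities. Koll\'ar and Zhuang
[8, Sec.~5], developing a method of Haution [5], showed that an abelian
$p$-group acting on an $n$-dimensional rational singularity has a subgroup
of rank at most $n$ and index at most $p^{(n-1)/(p-1)}$. Its rank is
therefore at most $n+\frac{n-1}{p-1}\leq 2n-1$. As far as we know, this
was also the best result for terminal singularities of dimension $n\geq4$.
For the group $(\Z/q)^{n+1}$ with $q$ a power of two it gives
$q\leq 2^{n-1}$, whereas the exact condition is $q\leq n-1$.

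The inequality $c(\Gamma)\leq\dim S$, which appears on the way to
Proposition \ref{p2}, is due to Koll\'ar and Zhuang [8] for elementary
abelian groups. It is proved in [11] for $\dim S\leq 3$ and posed there as
a question in general. For terminal singularities the decisive case is
that of equality.

Several of our tools are borrowed. Congruences for Euler characteristics
obtained by d\'evissage appear in [3] and [5]. The computation in
characteristic $p$ in Lemma \ref{l2} is close to Olson's determination of
the Davenport constant of a $p$-group [12]. The blow up in Section 3 goes
back to Shokurov and Prokhorov, and we construct it as Xu does in [15].
Lemma \ref{l4} is an equivariant form of the divisorial canonicity of
Pukhlikov [14, Definition 2]. The use of such conditions to control
adjunction for divisors that need not be movable is also taken from [14].
The examples in Proposition \ref{p4} are Brieskorn--Hamm complete
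intersections; compare [11, Proposition 1.7] for a projective counterpart.

\section{Groups of maximal complexity}

The goal of this section is Proposition \ref{p2}, from which we then
derive Theorem \ref{t1}.

\subsection{Invariant subvarieties}

If a group $\Gamma$ preserves an irreducible variety $T$, we write
$\Gamma_T$ for the kernel of the action on $T$.

\begin{lemma}\label{l1}
Let a finite abelian group $\Gamma$ act faithfully on an irreducible
variety $W$. Let $T\subset W$ be an invariant irreducible subvariety of
codimension $k$, not contained in the singular locus of $W$. Then
$c(\Gamma/\Gamma_T)\geq c_k(\Gamma)$.
\end{lemma}

\begin{proof}
Take a point of $T$ at which $T$ and $W$ are smooth. The group $\Gamma_T$
acts faithfully on the tangent space of $W$ at this point and trivially on
that of $T$. So it acts faithfully on the normal space, and
$\rk\Gamma_T\leq k$.

Fix a prime $p$ and replace the groups by their $p$-primary parts. The
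number of invariant factors of $\Gamma$ divisible by $p^{t+1}$ is the rank
of $p^t\Gamma$. The group $p^t(\Gamma/\Gamma_T)$ is the quotient of
$p^t\Gamma$ by a subgroup of $\Gamma_T$, so its rank is smaller by at most
$k$. Since this holds for all $p$ and $t$, the number $d_{i+k}(\Gamma)$
divides $d_i(\Gamma/\Gamma_T)$ for every $i$. The inequality follows.
\end{proof}

\subsection{Kummer covers}

\begin{lemma}\label{l2}
Let $Y$ be a smooth projective variety of dimension $m$. Let
$\pi\colon T'\to Y$ be its normalization in a Galois extension of $\C(Y)$
whose group $\Gamma$ is an abelian $p$-group. If $c(\Gamma)>m$, then
$$
\chi(T',\OO_{T'})\equiv 0\pmod p.
$$
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_r$ be the invariant factors of $\Gamma$ and put $q=d_1$.
By Kummer theory the extension is generated by functions $y_i$ with
$y_i^{d_i}=f_i\in\C(Y)$, and the monomials $\prod y_i^{a_i}$ with
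$0\leq a_i<d_i$ form a basis of eigenvectors with distinct characters. For
$h\in\C(Y)$, the function $h\prod y_i^{a_i}$ is regular over an open set
exactly when $\dv h+\sum(a_i/d_i)\dv f_i\geq 0$ on that set. Hence
\begin{equation}\label{e2}
\pi_*\OO_{T'}=\bigoplus_{0\leq a_i<d_i}
\OO_Y\Bigl(\Bigl\lfloor\sum_i\frac{a_i}{d_i}\dv f_i\Bigr\rfloor\Bigr).
\end{equation}
Let $D_1,\dots,D_N$ be the prime components of the divisors $\dv f_i$. In
the summand indexed by $a=(a_1,\dots,a_r)$, the coefficient of $D_j$ is
$\lfloor\ell_j(a)/q\rfloor$, where
$$
\ell_j(a)=\sum_i\frac q{d_i}\,a_i\ord_{D_j}f_i\in\Z.
$$

By the Riemann--Roch theorem, $\chi(Y,\OO_Y(\sum t_jD_j))$ is an
integer-valued polynomial of total degree at most $m$ in $t_1,\dots,t_N$.
It is therefore an integral linear combination of the products
$\prod_j\binom{t_j}{b_j}$ with $\sum b_j\leq m$. By (\ref{e2}), it is
enough to show that for each such $b$ the integer
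$$
\Sigma_b=\sum_a\prod_j\binom{\lfloor\ell_j(a)/q\rfloor}{b_j}
$$
is divisible by $p$.

Let $t=qt'+t''$ be any integer, with $0\leq t''<q$. In
${\mathbb F}_p[[z]]$ we have $(1+z)^t=(1+z^q)^{t'}(1+z)^{t''}$. So the
coefficient of $z^{qs}$ in $(1+z)^t$ is $\binom{t'}{s}$. It follows that
$\Sigma_b$ modulo $p$ is the coefficient of $\prod z_j^{qb_j}$ in the
series
$$
\Phi=\sum_a\prod_j(1+z_j)^{\ell_j(a)}\in{\mathbb F}_p[[z_1,\dots,z_N]].
$$
Put $g_i=\prod_j(1+z_j)^{\ord_{D_j}f_i}$. If $d$ is a power of $p$, then
$1+u+\dots+u^{d-1}=(u-1)^{d-1}$ in characteristic $p$. Therefore
$$
\Phi=\prod_i\sum_{a_i=0}^{d_i-1}g_i^{a_iq/d_i}
=\prod_i\bigl(g_i^{q/d_i}-1\bigr)^{d_i-1}
=\prod_i(g_i-1)^{q(1-1/d_i)}.
$$
The series $g_i-1$ have no constant term, so every monomial of $\Phi$ has
degree at least $qc(\Gamma)>qm$. The monomial $\prod z_j^{qb_j}$ has
degree at most $qm$, so its coefficient vanishes.
\end{proof}

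\subsection{Equivariant sheaves}

\begin{lemma}\label{l3}
Let an abelian $p$-group $\Gamma$ act on a projective variety $W$, and let
$Z\subset W$ be an invariant closed subset. Assume that
$c(\Gamma/\Gamma_T)>\dim T$ for every invariant irreducible closed
subvariety $T\subset Z$. Then
$$
\chi(W,\FF)\equiv 0\pmod p
$$
for every equivariant coherent sheaf $\FF$ supported in $Z$.
\end{lemma}

\begin{proof}
We use Noetherian induction on the support $T$ of $\FF$, with its reduced
structure. Thus equivariant sheaves supported on proper closed subsets of
$T$ may be ignored. Filtering $\FF$ by the powers of the ideal of $T$, we
may assume that $\FF$ is an $\OO_T$-module.

Suppose that $T$ has several irreducible components $T_i$. The equivariant
map $\FF\to\bigoplus\FF|_{T_i}$ is an isomorphism at the generic points,
so $\chi(\FF)\equiv\sum\chi(\FF|_{T_i})$. The invariant components
contribute zero modulo $p$ by induction. The others fall into orbits of
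length divisible by $p$, and $\chi(\FF|_{T_i})$ is constant on each orbit.
This settles the reducible case.

Now let $T$ be irreducible. We claim that
\begin{equation}\label{e3}
\chi(\FF)\equiv\rk\FF\cdot\chi(\OO_T)\pmod p
\end{equation}
for every equivariant coherent $\OO_T$-module $\FF$. We may assume that
$\FF$ is torsion free. Its generic fibre is spanned over $\C$ by
eigenvectors of $\Gamma$, and so it has a $\C(T)$-basis of eigenvectors
$s_1,\dots,s_l$. The functions $h$ such that $hs_i\in\FF$ for all $i$ form
a non-zero invariant ideal sheaf ${\mathcal I}\subset\OO_T$. The
equivariant sheaves $\FF/\bigoplus{\mathcal I}s_i$ and
$\OO_T/{\mathcal I}$ have smaller support. Hence
$\chi(\FF)\equiv l\chi({\mathcal I})\equiv l\chi(\OO_T)$, which is
(\ref{e3}).

Let $Y\to T/\Gamma$ be a projective resolution of singularities and let
$T'$ be the normalization of $Y$ in $\C(T)$. There is an equivariant
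birational morphism $\nu\colon T'\to T$. The sheaf $\nu_*\OO_{T'}$ has
rank one, and the higher direct images have rank zero. So (\ref{e3}) and
the Leray spectral sequence give $\chi(\OO_{T'})\equiv\chi(\OO_T)$. By
Lemma \ref{l2}, applied to $\Gamma/\Gamma_T$, this number is divisible by
$p$. Using (\ref{e3}) once more, we obtain $\chi(\FF)\equiv 0$.
\end{proof}

\subsection{Proof of Proposition \ref{p2}}

Choose an equivariant projective resolution $\rho\colon W\to S$ such that
the support of $\rho^*\Lambda$ has simple normal crossings. Since $W$ is
rationally connected, $\chi(\OO_W)=1$. For an invariant irreducible
subvariety $T\subset W$ of codimension $k\geq 1$, Lemma \ref{l1} gives
$$
c(\Gamma/\Gamma_T)\geq c_k(\Gamma)>c(\Gamma)-k\geq\dim T.
$$
So Lemma \ref{l3} applies to every invariant closed subset $Z\neq W$. If
we had $c(\Gamma)>m$, it would also apply to $Z=W$, contrary to
$\chi(\OO_W)=1$. Thus $c(\Gamma)=m$.

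Let $D=D_+-D_-$ be an invariant divisor on $W$, written as the difference
of its positive and negative parts. Then $\OO_W(-D_-)$ is an equivariant
subsheaf of both $\OO_W$ and $\OO_W(D)$, and the two quotients are
supported on proper closed subsets. By Lemma \ref{l3},
\begin{equation}\label{e4}
\chi(W,\OO_W(D))\equiv 1\pmod p .
\end{equation}

Pulling back a rational top form from $W/\Gamma$, we get an invariant
canonical divisor $K_W$. Apply (\ref{e4}) to
$$
D=K_W+\lceil\rho^*\Lambda\rceil .
$$
The divisor $\rho^*\Lambda$ is nef and big, so $H^i(W,\OO_W(D))=0$ for
$i>0$ by the Kawamata--Viehweg vanishing theorem [4, 7]. Hence
$h^0(W,\OO_W(D))\equiv 1\pmod p$, and $|D|$ is not empty. It remains to
note that $\rho_*D=K_S+\lceil\Lambda\rceil$. \qed

\subsection{Proof of Theorem \ref{t1}}

Proposition \ref{p4} gives a terminal germ for $j=2$ and a canonical germ
for $j=1$. So both inequalities are sufficient.

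Let $G$ act on a log terminal germ, and let $d_2$ be a power of $p$. By
Remark \ref{r1} we may assume that $G$ is a $p$-group. Propositions
\ref{p1} and \ref{p2} give $c_1(G)\leq c(\Gamma)\leq n-1$. This proves
(ii).

Now let $G$ act on a terminal germ, and suppose that $c_2(G)>n-2$. By
Remark \ref{r1} we may assume that $d_1=d_2=d_3=q$. The number $c_2(G)$
lies in $\frac1q\Z$, so $c_2(G)\geq n-2+\frac1q$. Consequently
\begin{equation}\label{e5}
c_1(G)=c_2(G)+1-\frac1q\geq n-1.
\end{equation}
For $S$, $\Gamma$ and $\Lambda$ as in Proposition \ref{p1}, we get
$c(\Gamma)\geq\dim S$, while $K_S+\lceil\Lambda\rceil$ is not
$\Q$-effective. If $q$ is a power of $p$, then $\Gamma$ is a $p$-group,
and this contradicts Proposition \ref{p2}. This proves (i). \qed

\subsection{Ranks and class groups}

We now prove Corollary \ref{c1}. An abelian $p$-group of rank $r\geq2$
contains $(\Z/p)^r$. For the latter group the criterion reads
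$(r-2)(1-1/p)\leq n-2$, that is, $r\leq n+\frac{n-2}{p-1}$. The rank of a
finite abelian group is the largest rank of its Sylow subgroups, so (i)
follows. For $(\Z/q)^{n+1}$ the criterion reads $(n-1)(1-1/q)\leq n-2$,
which is (ii).

For (iii), choose divisors $D_i$ generating the cyclic factors of $P$, of
orders $d_i$. After shrinking $X$ we have $d_iD_i=\dv f_i$. The functions
$f_i$ define a normal $\OO_X$-algebra
$$
\bigoplus_{0\leq a_i<d_i}\OO_X\Bigl(\sum a_iD_i\Bigr).
$$
Its spectrum $X'\to X$ is \'etale in codimension one, and its Galois group
is dual to $P$. If $D$ is not principal at $x$, then the product
$\OO_X(D)\cdot\OO_X(-D)$ lies in the maximal ideal of $x$. So $x$ has only
one preimage. The variety $X'$ is terminal by [7, Proposition 5.20], and
Theorem \ref{t1} applies. \qed

\section{Varieties given by diagonal equations}

Here we prove Propositions \ref{p3} and \ref{p4} and Theorem \ref{t2}.

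\subsection{Invariant divisors on two Fano threefolds}

Let $V$ be one of the hypersurfaces (\ref{e1}). The functions
$z_j=x_j^{m_j}$ define the quotient morphism
$$
\pi\colon V\to V/\Gamma=\PP^3=\{z_0+\dots+z_4=0\}\subset\PP^4 .
$$
The field $\C(V)$ is generated over $\C(\PP^3)$ by the functions
$(z_j/z_0)^{1/m_j}$. The morphism $\pi$ is branched over the five planes
$H_j=\{z_j=0\}$, with ramification indices $m_j$. These planes are in
general position. Put $\Delta=\sum(1-1/m_j)H_j$ and let $L$ be a plane. In
both cases $\sum 1/m_j=7/6$, so
$$
K_V=\pi^*(K_{\PP^3}+\Delta)\sim_{\Q}-\tfrac16\pi^*L .
$$
The group of invariant Weil divisors on $V$ is generated by the divisors
$\frac1{m_j}\pi^*H_j$ and the pull backs of the other prime divisors.
Since every $m_j$ divides $6$, we obtain:
\begin{equation}\label{e6}
\mbox{every invariant Weil divisor on $V$ is $\sim_{\Q}-kK_V$ with $k\in\Z$.}
\end{equation}

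\begin{lemma}\label{l4}
Let $D\sim_{\Q}-K_V$ be an invariant effective $\Q$-divisor. Then
$A_{V,D}(F)\geq 1$ for every exceptional prime divisor $F$ over $V$.
\end{lemma}

\begin{proof}
We have $D=\frac16\pi^*B$, where $B$ is an effective $\Q$-divisor of
degree one on $\PP^3$. The required inequality is preserved by convex
combinations. So we may assume that $B=P/\deg P$ for a prime divisor $P$.

The restriction of $\ord_F$ to $\C(\PP^3)$ is $ev$, where $e$ is a
positive integer and $v=\ord_{F'}$ for an exceptional prime divisor $F'$
over $\PP^3$. Put
$$
w_j=v(H_j),\qquad u_j=\frac{ew_j}{m_j},\qquad
a=A_{\PP^3}(F')-\sum_jw_j .
$$
At most three of the $w_j$ are non-zero. The number $a$ is a non-negative
integer, because $\sum H_j$ has simple normal crossings. By the
ramification formula (see the proof of [7, Proposition 5.20]), the number
$A=A_{V,D}(F)$ is equal to $eA_{\PP^3,\Delta+B/6}(F')$. That is,
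\begin{equation}\label{e7}
A=ea+\sum_ju_j-\frac e6\,v(B).
\end{equation}

Suppose that $H_i\neq P$. The divisors $B$ and $B|_{H_i}$ have degree one,
so their multiplicities are at most one at every point. Hence the pairs
$(\PP^3,B)$ and $(H_i,B|_{H_i})$ are log canonical. By inversion of
adjunction [7, Theorem 5.50], so is $(\PP^3,H_i+B)$. This gives
$v(B)\leq a+\sum_{j\neq i}w_j$. As $ew_j/6\leq u_j$, formula (\ref{e7})
yields
\begin{equation}\label{e8}
A\geq\frac56\,ea+u_i\qquad\mbox{whenever }H_i\neq P.
\end{equation}
Finally, the orders of the functions $(z_j/z_0)^{1/m_j}$ along $F$ are
integers:
\begin{equation}\label{e9}
e(w_j-w_0)/m_j\in\Z\qquad\mbox{for all }j.
\end{equation}

{\bf Case 1:} $w_l=0$ for some $l$ with $m_l=6$. By (\ref{e9}), first
$ew_0/6$ and then all the $u_j$ are integers. If $w_i>0$ for some $i$ with
$H_i\neq P$, then $A\geq1$ by (\ref{e8}). If all the $w_j$ vanish, then
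$a\geq 2$, and (\ref{e8}) applies again. In the remaining situation
$P=H_j$, and $w_j$ is the only non-zero weight. Then $a\geq 1$, because
$(\PP^3,H_j)$ is purely log terminal and $F'$ is exceptional. Now
(\ref{e7}) gives $A\geq ea\geq 1$.

{\bf Case 2:} $w_l>0$ whenever $m_l=6$. This can happen only for the
second hypersurface, and then $w_0,w_1,w_2>0$ and $w_3=w_4=0$. By
(\ref{e9}), the numbers $u_0,u_1,u_2$ are positive multiples of $1/2$. If
$P$ is one of $H_0,H_1,H_2$, then (\ref{e7}) shows that $A$ is at least
the sum of two of these numbers. For any other $P$, the estimate
(\ref{e8}) gives $A\geq 1$ unless $a=0$ and $u_0=u_1=u_2=1/2$. In that
event $v$ is a monomial valuation with equal weights. So it is the order
of vanishing at the point $H_0\cap H_1\cap H_2$, and $e=3$. Then
$v(B)\leq 1$, and (\ref{e7}) gives $A\geq\frac32-\frac12=1$.
\end{proof}

\subsection{Proof of Proposition \ref{p3}}

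Choose a smooth projective $\Gamma$-variety $W$ with equivariant
birational morphisms $\rho\colon W\to S$ and $\sigma\colon W\to V$. The
divisor $M=\lceil\rho^*\Lambda\rceil$ is integral, invariant and big. By
(\ref{e6}), $\sigma_*M\sim_{\Q}-kK_V$ for an integer $k$, and $k\geq 1$
because $\sigma_*M$ is big.

Averaging over $\Gamma$, we find an invariant effective $\Q$-divisor
$M'\sim_{\Q}M$. Put $D=\frac1k\sigma_*M'$ and let $D_W$ be its strict
transform on $W$. We have $K_V+D\sim_{\Q}0$, so Lemma \ref{l4} shows that
$K_W+D_W$ is $\Q$-effective. Since $M'\geq kD_W\geq D_W$, the divisor
$K_W+M$ is $\Q$-effective too. The same is then true of its direct image
$K_S+\lceil\Lambda\rceil$. \qed

\subsection{Proof of Theorem \ref{t2}}

We use the following result of Loginov [11, Theorems 1.2 and 1.5, and the
list of groups of complexity three in Sec.~1].

\medskip
\emph{Let a finite abelian group $\Gamma$ act faithfully on a rationally
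connected threefold $S$. Then $c(\Gamma)\leq 3$. If $c(\Gamma)=3$ and
$\Gamma$ is not a $2$-group, then $\Gamma$ is isomorphic to
$(\Z/6)^3\times\Z/2$ or to $(\Z/6)^2\times(\Z/3)^2$. In these two cases,
up to an automorphism of $\Gamma$, the variety $S$ is equivariantly
birational to the first or the second hypersurface in {\rm (\ref{e1})},
respectively.}
\medskip

The condition $c_2(G)\leq2$ is sufficient by Proposition \ref{p4}. Suppose
that $G$ acts on a four-dimensional terminal germ and $c_2(G)>2$. As in
(\ref{e5}), after passing to a subgroup we have $c_1(G)\geq3$.
Proposition \ref{p1} gives a rationally connected threefold $S$ with
$c(\Gamma)\geq3$ and an invariant ample $\Q$-divisor $\Lambda$ such that
$K_S+\lceil\Lambda\rceil$ is not $\Q$-effective. If $\Gamma$ is a
$2$-group, this contradicts Proposition \ref{p2}. Otherwise, by Loginov's
theorem, it contradicts Proposition \ref{p3}.

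It remains to list the solutions of $c_2(G)\leq 2$. The inequality always
holds for $\rk G\leq4$ and never for $\rk G\geq 7$. For $\rk G=5$ it says
that $1/d_3+1/d_4+1/d_5\geq 1$. Since $d_5\mid d_4\mid d_3$, the triple
$(d_3,d_4,d_5)$ is then $(2c,2,2)$, $(4,4,2)$ or $(3,3,3)$. For $\rk G=6$
it says that $d_3=\dots=d_6=2$. These are the four series in the
statement. \qed

\subsection{Proof of Proposition \ref{p4}}

If $r=\rk G\leq n$, take a faithful diagonal action on $\C^n$. Assume that
$k=r-n>0$. Choose a $k\times r$ matrix $(\lambda_{li})$ all of whose
$k\times k$ minors are non-zero, and define $X\subset\C^r$ by the
equations
$$
\sum_{i=1}^r\lambda_{li}\,y_i^{d_i}=0,\qquad l=1,\dots,k.
$$
Let $x$ be the origin. By the choice of the matrix, on $X$ each of the
functions $y_i^{d_i}$ is a linear combination of any $n$ of them. So at
most $n-1$ coordinates vanish at a point of $X\setminus\{x\}$, and the
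Jacobian matrix has rank $k$ there. Thus $X$ is a complete intersection of
dimension $n\geq2$, smooth outside $x$, and therefore normal. Being a
weighted cone, it is connected and hence irreducible. The group $G$
multiplies the coordinates by roots of unity. The action is faithful,
because no coordinate vanishes identically on $X$.

Let $F$ be a prime divisor with centre $x$. Put $u_i=\ord_Fy_i\geq 1$ and
$\delta=\min_i d_iu_i$. Any $n$ indices include one with $d_iu_i=\delta$.
So there is a set $J$ of $n$ indices such that $d_iu_i=\delta$ for all $k$
indices $i\notin J$. Up to a constant factor, the residue form generating
the canonical sheaf of $X$ is
$$
\omega=\frac{\bigwedge_{i\in J}dy_i}{\prod_{i\notin J}y_i^{d_i-1}}
=\frac{y_1\cdots y_r}{\prod_{i\notin J}y_i^{d_i}}
\bigwedge_{i\in J}\frac{dy_i}{y_i}.
$$
The last wedge product has at most a simple pole along $F$. Hence
$$
A_X(F)=1+\ord_F\omega\geq\sum_{i=1}^ru_i-k\delta .
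$$
On the other hand, $u_i\geq\delta/d_i$, and by assumption
$$
\sum_{i=j+1}^r\frac1{d_i}=r-j-c_j(G)\geq k.
$$
Therefore $A_X(F)\geq u_1+\dots+u_j\geq j$. \qed

\section{Equivariant blow ups and adjunction}

This section is devoted to Proposition \ref{p1}.

\subsection{Purely log terminal blow ups}

We need three standard facts.

\medskip
(A) [15, Lemma 1]. Let $(X',\Delta')$ be a klt pair of dimension at least
two and let $x'\in X'$ be a closed point. Then there is a projective
birational morphism $Y'\to X'$, an isomorphism outside $x'$, whose reduced
fibre over $x'$ is a $\Q$-Cartier prime divisor $S'$ with the following
properties. The divisor $-S'$ is ample over $X'$, and the pair
$(Y',S'+\Delta'_{Y'})$ is plt, where $\Delta'_{Y'}$ is the strict
transform of $\Delta'$.

(B) [6, Proposition 16.6 and Chapter 17], [7, Theorem 5.50 and
Proposition 5.51]. Let $(Y,S)$ be a plt pair with $S$ reduced. Then $S$ is
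normal, as a consequence of the connectedness principle of Shokurov and
Koll\'ar. Moreover,
$$
(K_Y+S)|_S=K_S+B,\qquad B=\sum_P\Bigl(1-\frac1{m_P}\Bigr)P,
$$
and the pair $(S,B)$ is klt. Here $P$ runs over the prime divisors of $S$,
and $m_P$ is a positive integer such that $m_PT$ is Cartier at the generic
point of $P$ for every Weil divisor $T$ on $Y$.

(C) [16]. If $(S,B)$ is a projective klt pair and $-(K_S+B)$ is ample,
then $S$ is rationally connected.
\medskip

Let $G$ act on the log terminal germ $x\in X$. Put $X'=X/G$ and let
$\Delta'$ be the branch divisor, with coefficients chosen so that $K_X$ is
the pull back of $K_{X'}+\Delta'$. The pair $(X',\Delta')$ is klt by
[7, Proposition 5.20]. Apply (A) at the image $x'$ of $x$. Let $Y$ be the
normalization of $Y'$ in $\C(X)$, and let $S\subset Y$ be the reduced
preimage of $S'$.

We obtain an equivariant projective birational morphism
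$\varphi\colon Y\to X$. The pull back of $S'$ is a positive multiple of
$S$, so $S$ is $\Q$-Cartier and $-S$ is ample over $X$. The divisor
$K_Y+S$ is the pull back of $K_{Y'}+S'+\Delta'_{Y'}$. So $(Y,S)$ is plt,
again by [7, Proposition 5.20], and $S$ is normal by (B). Since $x$ is the
only preimage of $x'$, the set $S=\varphi^{-1}(x)$ is connected. Thus $S$
is an invariant prime divisor, and it is projective.

Let $\Gamma$ be the quotient of $G$ that acts faithfully on $S$. As $Y$ is
normal, Lemma \ref{l1} applies and gives $c(\Gamma)\geq c_1(G)$.

\subsection{Proof of Proposition \ref{p1}}

It remains to construct $\Lambda$ and to check that $S$ is rationally
connected. The maximal ideal of the discrete valuation ring $\OO_{Y,S}$ is
spanned over $\C$ by eigenvectors of $G$. So there is an eigenvector $t$
with $\ord_St=1$. Write
$$
\dv t=S+T.
$$
The Weil divisor $T$ is invariant and $\Q$-Cartier, its support does not
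contain $S$, and $T\sim-S$. Hence
$$
\Lambda=T|_S
$$
is an invariant ample $\Q$-divisor on $S$. By (B), its coefficient at a
prime divisor $P$ lies in $\frac1{m_P}\Z$. Rounding up increases this
coefficient by at most $1-1/m_P$, so that
\begin{equation}\label{e10}
\lceil\Lambda\rceil\leq\Lambda+B.
\end{equation}

Put $A=A_X(S)>0$. Restricting the equality $K_Y+S=\varphi^*K_X+AS$ to $S$,
we get
$$
K_S+B\sim_{\Q}-A\Lambda .
$$
By (C), the variety $S$ is rationally connected.

Finally, let $X$ be terminal, so that $A>1$. If $K_S+\lceil\Lambda\rceil$
were $\Q$-effective, then by (\ref{e10}) the divisor
$$
K_S+B+\Lambda\sim_{\Q}(1-A)\Lambda
$$
would be $\Q$-effective as well. This is impossible for a negative
multiple of an ample divisor on a projective variety of positive
dimension. \qed

{\small
\section*{References}

\begin{enumerate}
\item Blanc J., Finite abelian subgroups of the Cremona group of the
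plane, C. R. Math. Acad. Sci. Paris {\bf 344} (2007), 21--26.

\item Braun L., Filipazzi S., Moraga J. and Svaldi R., The Jordan property
for local fundamental groups, Geom. Topol. {\bf 26} (2022), 283--319.

\item Esnault H., Levine M. and Wittenberg O., Index of varieties over
Henselian fields and Euler characteristics of coherent sheaves, J.
Algebraic Geom. {\bf 24} (2015), 693--718.

\item Esnault H. and Viehweg E., Lectures on Vanishing Theorems, DMV
Seminar {\bf 20}, Birkh\"auser, 1992.

\item Haution O., Fixed point theorems involving numerical invariants,
Compos. Math. {\bf 155} (2019), 260--288.

\item Koll\'ar J. et al., Flips and Abundance for Algebraic Threefolds,
Ast\'erisque {\bf 211}, 1992.

\item Koll\'ar J. and Mori S., Birational Geometry of Algebraic Varieties,
Cambridge University Press, 1998.

\item Koll\'ar J. and Zhuang Z., Essential dimension of isogenies,
arXiv:2402.15362.

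\item Landi A., Minimal log discrepancies are lower semicontinuous and
bounded, arXiv:2611.30971.

\item Loginov K., Finite abelian groups acting on rationally connected
threefolds I: Groups of product type, \'Epijournal G\'eom. Alg\'ebrique
{\bf 10} (2026), Article 13; arXiv:2408.11645.

\item Loginov K., Finite abelian groups acting on rationally connected
threefolds III: Classification, arXiv:2611.28885.

\item Olson J. E., A combinatorial problem on finite abelian groups, I,
J. Number Theory {\bf 1} (1969), 8--10.

\item Prokhorov Yu., $p$-elementary subgroups of the Cremona group of rank
3, arXiv:0909.3302.

\item Pukhlikov A. V., Birational geometry of Fano direct products,
Izvestiya: Mathematics {\bf 69} (2005), 1225--1255; arXiv:math/0405011.

\item Xu C., Finiteness of algebraic fundamental groups, Compos. Math.
{\bf 150} (2014), 409--414.

\item Zhang Q., Rational connectedness of log $\Q$-Fano varieties, J.
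reine angew. Math. {\bf 590} (2006), 131--142.
\end{enumerate}
}

\end{document}
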